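\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\iv}{\mathbf{Iv}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Tr}{Tr}

\title{Fixed points of involutions avoiding a monotone pattern of any length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic distribution of the number of fixed points of a random involution of $[n]$ that avoids a monotone pattern of length $k+1$, with no restriction on how $k$ depends on $n$. The involution may be uniform, or biased by a weight $q$ per fixed point with $q$ in any compact subset of $(0,\infty)$. For decreasing patterns we prove a normal approximation in total variation, with explicit parameters and an error of the optimal order $\min(k,\sqrt n)^{-1/2}$. For increasing patterns of growing length the limit is normal outside one critical window, in which it is skewed. The case of fixed $k$ answers two questions of Park and Rizzolo.
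\end{abstract}

\section{Introduction}

A uniformly random involution of $[n]$ has about $\sqrt n$ fixed points, with normal fluctuations. Miner, Rizzolo and Slivken \cite{mrs} found what happens when a fixed monotone pattern of length $k+1$ is forbidden. For the decreasing pattern the rescaled number of fixed points converges to the alternating sum of the eigenvalues of a traceless $k\times k$ GOE matrix. For the increasing pattern the limit is a binomial variable conditioned on its parity. Park and Rizzolo \cite{pr} added a weight $q$ per fixed point, still with $k$ fixed. They settled the increasing pattern and the patterns of length $3$. For longer decreasing patterns they treated even $k$ with $q=e^{\beta\sqrt{k/n}}$ and $\beta\le0$, and they asked about odd $k$, about $\beta>0$, and about fixed $q$ \cite[Questions 1 and 2]{pr}. At the other end of the range, Baik and Rains \cite{br2} found the limit laws of the longest monotone subsequences of an involution with a prescribed number of fixed points. These describe avoidance when its probability stays bounded away from zero.

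In this paper we cover all values of $k$, including those for which avoidance is extremely unlikely. We do not study the shape of the associated Young tableau. Instead we use a three-term recurrence to estimate the ratios of consecutive probabilities.

Let $\tau_k=(k+1)k\cdots21$ and $\rho_k=12\cdots(k+1)$, where $k\ge2$. Write $\iv_n(\tau)$ for the set of $\tau$-avoiding involutions of $[n]$ and $\fp(\pi)$ for the number of fixed points of $\pi$. A random element of $\iv_n(\tau)$ is \emph{$q$-biased} if it equals $\pi$ with probability proportional to $q^{\fp(\pi)}$. Throughout, $q$ lies in a fixed compact subset of $(0,\infty)$. Unless indicated otherwise, the positive constants $c,C$ and those implied by $O$ and $\asymp$ depend only on that set. Put
\[K=\min(k,2\sqrt n),\qquad t=\frac nK+\frac K4 .\]
Since $\fp(\pi)\equiv n\pmod 2$, we compare with the distribution $\cN_n(\mu,\sigma^2)$ on $n+2\mathbb Z$ whose mass at $m$ is proportional to $e^{-(m-\mu)^2/(2\sigma^2)}$.

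\begin{theorem}\label{t:dec}
Define $\mu(x)$ for $x>0$ as follows.
\begin{enumerate}
\item If $k>2\sqrt n$, then $\mu(x)=x\sqrt n$.
\item If $k\le2\sqrt n$ is odd, then $\mu(x)=ktx/(k-1+x)$.
\item If $k\le 2\sqrt n$ is even, then $\mu(x)$ is the positive root of
\[\mu(\mu+k)-n=t(x)\Big((\mu+k)x-\frac\mu x\Big),\qquad
t(x)=\begin{cases}t& x\le1,\\ kt/(k-2+x+x^{-1})&x\ge1.\end{cases}\]
\end{enumerate}
Let $\mu=\mu(q)$ and $\sigma^2=q\mu'(q)$. If $\Pi_n$ is a $q$-biased element of $\iv_n(\tau_k)$, then for all $n$ and $k$,
\[\dtv\big(\fp(\Pi_n),\cN_n(\mu,\sigma^2)\big)=O(\sigma/\mu)=O(K^{-1/2}).\]
\end{theorem}

In the uniform case $q=1$, with $k\le2\sqrt n$, the parameters are
\[(\mu,\sigma^2)=\Big(\sqrt{2n+k^2/2}-\frac k2,\ t\Big)\quad(k\text{ even}),\qquad
(\mu,\sigma^2)=\Big(t,\ \frac{k-1}k\,t\Big)\quad(k\text{ odd}).\]
As $n\to\infty$, the error $\sigma/\mu$ tends to zero if $k\to\infty$, if $k$ is odd, or if $\sqrt n\log q\to+\infty$. Up to passing to a subsequence, the next theorem contains all remaining cases.

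\begin{theorem}\label{t:fixed}
Fix an even $k$ and let $\Pi_n$ be a $q_n$-biased element of $\iv_n(\tau_k)$.
\begin{enumerate}
\item If $q_n<1$, then $\fp(\Pi_n)$ is within $O_k(n^{-1}(1-q_n)^{-2})$ in total variation of the distribution on $\{m\ge0:m\equiv n \bmod 2\}$ with masses proportional to $\binom{m+k-1}{m}q_n^m$.
\item If $\sqrt{n/k}\,\log q_n\to\beta\in\mathbb R$, then $\sqrt{k/n}\,\fp(\Pi_n)$ converges in distribution to the law on $(0,\infty)$ with density proportional to $y^{k-1}e^{\beta y-y^2/4}$.
\end{enumerate}
\end{theorem}

Theorems \ref{t:dec} and \ref{t:fixed} answer the two questions from \cite{pr}. They also show that the alternating sum in \cite[Theorem 1]{mrs} is distributed as $\sqrt2\chi_k$ for even $k$ and as $N(0,1-1/k)$ for odd $k$. The order $K^{-1/2}$ in Theorem \ref{t:dec} cannot be improved. Indeed, for $q=1$ and fixed even $k$ we have $\P(\fp(\Pi_n)\le\mu)\to\P(\chi_k^2\le k)$, and by the Edgeworth expansion this exceeds $1/2$ by an amount of order $k^{-1/2}$.

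For increasing patterns, bounded $k$ is covered by \cite{mrs,pr}. The following theorem covers the rest. We write $\Phi$ for the standard normal distribution function.

\begin{theorem}\label{t:inc}
Let $\Pi_n$ be a $q$-biased element of $\iv_n(\rho_k)$.
\begin{enumerate}
\item Suppose that $k\le2\sqrt n$ or $q\le1$. Let $\mu(x)=x\sqrt n$ if $k>2\sqrt n$, and otherwise let
\[\mu(x)=\frac k2+\frac t2\Big(x-\frac1x\Big)\left(1-\sqrt{1-\frac{2kx}{t(1+x)^2}}\right).\]
Then $\dtv\big(\fp(\Pi_n),\cN_n(\mu(q),q\mu'(q))\big)=O(K^{-1/6})$.
\item Suppose that $k=k_n>2\sqrt n$ and $q=q_n>1$, and that
\[q\to q_*\ge1,\qquad \gamma_n:=n^{-1/4}\big(k-(q+q^{-1})\sqrt n\big)\to\gamma\in[-\infty,\infty].\]
\begin{enumerate}
\item If $q_*=1$ or $|\gamma|=\infty$, then $\dtv(\fp(\Pi_n),\cN_n(\mu,\sigma^2))\to0$, where
\[(\mu,\sigma^2)=\begin{cases}(q\sqrt n,\ q\sqrt n)&\gamma_n\ge0,\\ (k-\sqrt n/q,\ \sqrt n/q)&\gamma_n<0.\end{cases}\]
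\item Otherwise $n^{-1/4}(\fp(\Pi_n)-q\sqrt n)$ converges in distribution to the law with density proportional to
\[e^{-y^2/(2q_*)}\,\Phi\left(\frac{q_*\gamma-(q_*-q_*^{-1})y}{\sqrt{q_*-q_*^{-1}}}\right).\]
\end{enumerate}
\end{enumerate}
\end{theorem}

In particular, for a uniform element of $\iv_n(\rho_k)$ and any $k=k_n\to\infty$, the number of fixed points is asymptotically normal with parameters
\[\mu=\frac K2,\qquad \sigma^2=t\left(1-\sqrt{\frac{4n-K^2}{4n+K^2}}\right).\]
We do not claim that the exponent $1/6$ is optimal.

Our starting point is the expression of the counts as integrals over classical groups, due to Rains \cite{rains} and Baik and Rains \cite{br1}. Integration by parts is a known source of recurrences for such integrals; see \cite{fr}, and \cite{fw} for an application to increasing subsequences of permutations. The Markov chain of Section \ref{s:rec} can be viewed as a discrete relative of the diffusion used by Bloemendal and Vir\'ag \cite{bv} for spiked random matrices. The change of formulas at $k=2\sqrt n$ corresponds to the Gross--Witten transition \cite{gw}. The factor $\Phi$ in Theorem \ref{t:inc} is a locally uniform version of the normal limit in \cite[Equation (1.12)]{br2}, and we prove the version that we need.

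\section{Recurrences and a Markov chain}\label{s:rec}

Let $a(n,m)$ and $b(n,m)$ count the elements of $\iv_n(\tau_k)$ and $\iv_n(\rho_k)$ with $m$ fixed points. Let $p_k^\downarrow(r,m)$ and $p_k^\uparrow(r,m)$ be the probabilities that a uniform involution with $r$ two-cycles and $m$ fixed points avoids $\tau_k$ and $\rho_k$, respectively.

\begin{proposition}\label{p:rec}
For $p=p_k^\uparrow$, $0\le m\le k$ and $\kappa_m=m(k+1-m)$,
\begin{equation}\label{e:up}
(\kappa_m+2r)\,p(r,m)=\kappa_m\,p(r,m-1)+2r\,p(r-1,m+1).
\end{equation}
For even $k$, $p=p_k^\downarrow$, $m\ge0$ and $\kappa_m=m(m+k-1)$,
\begin{equation}\label{e:down}
(\kappa_m-2r)\,p(r,m)=\kappa_m\,p(r,m-1)-2r\,p(r-1,m+1).
\end{equation}
Terms with coefficient zero are omitted.
\end{proposition}

\begin{proof}
Let $U$ be Haar distributed on $O(k)$ or on the compact symplectic group $Sp(k)\subset U(k)$, and let $S=\Tr U$. Let $e_m,h_m,s_\lambda$ be the elementary, complete and Schur polynomials in the eigenvalues $u_1,\dots,u_k$ of $U$. Then
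\begin{equation}\label{e:int}
b(n,m)=\E_{O(k)}[e_mS^n],\qquad a(n,m)=\E_{Sp(k)}[h_mS^n].
\end{equation}
We recall the reason \cite{br1}. For $\nu$ with at most $k$ rows, $\E s_\nu$ is the indicator that all rows (for $O(k)$) or all columns (for $Sp(k)$) of $\nu$ are even. Expand $S^n$ in Schur polynomials and apply Pieri's rule. The two integrals then count standard tableaux of size $n$ with at most $k$ rows and with $m$ odd rows, respectively $m$ odd columns. The RSK correspondence gives \eqref{e:int}.

Let $(X_i)$ be a basis of the Lie algebra that is orthonormal for $-\frac12\Tr(XY)$, viewed as left-invariant vector fields. The Casimir operator $-\sum X_i^2$ has eigenvalue $m(k-m)$ on the character $e_m$ of $O(k)$ and eigenvalue $m(m+k)$ on the character $h_m$ of $Sp(k)$. In both groups $\sum_i\Tr(UX_i)X_i=U^{-1}-U$. So for a symmetric polynomial $f$ we have $\sum_i(X_if)(X_iS)=\mathcal Df$, where $\mathcal D=\sum_j(1-u_j^2)\partial/\partial u_j$. Integration by parts gives
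\[-\E\Big[S^n\sum_iX_i^2f\Big]=n\,\E[S^{n-1}\mathcal Df].\]
Since
\begin{align*}
\mathcal De_m&=(k-m+1)e_{m-1}+(m+1)e_{m+1}-Se_m,\\
\mathcal Dh_m&=(k+m-1)h_{m-1}-(m+1)h_{m+1}+Sh_m,
\end{align*}
we obtain
\begin{align}
(n+m(k-m))\,b(n,m)&=n\big[(k-m+1)b(n-1,m-1)+(m+1)b(n-1,m+1)\big],\label{e:b}\\
(m(m+k)-n)\,a(n,m)&=n\big[(k+m-1)a(n-1,m-1)-(m+1)a(n-1,m+1)\big].\label{e:a}
\end{align}
Now put $n=2r+m$ and divide by $n!/(2^rr!\,m!)$.
\end{proof}

For any of the arrays $p$ considered in this paper, set
\[z(r,m)=\frac{p(r,m-1)}{p(r,m)},\qquad W(r,m)=\frac{2r\,p(r-1,m+1)}{p(r,m)},\qquad T(r,m)=\frac{2r\,p(r-1,m)}{p(r,m)},\]
and $Z(r,m)=\kappa_mz(r,m)$. By convention $Z(r,0)=W(0,m)=T(0,m)=0$. Omitted arguments are $(r,m)$. We have
\begin{equation}\label{e:T}
T(r,m)=z(r,m)W(r,m-1)=z(r-1,m+1)W(r,m)
\end{equation}
whenever the terms are defined. Given $n$ and $m\not\equiv n\pmod2$, let $x_m^2$ be the number of avoiding involutions of $[n]$ with $m-1$ fixed points divided by the number with $m+1$. Thus
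\begin{equation}\label{e:x}
x_m^2=\frac{m(m+1)\,z(r,m)}{W(r,m)},\qquad 2r=n-m+1 .
\end{equation}
Lemma \ref{l:normal} in the appendix turns estimates of $H(m)=\sigma\log(x_m/q)$ into normal approximations.

Now take $\kappa_m=m(k+1-m)$. Consider the Markov chain that moves from $(r,m)$ to $(r,m-1)$ or $(r-1,m+1)$ with probabilities proportional to $\kappa_m$ and $2r$. For $1\le\ell\le k$, let $p_{k,\ell}(r,m)$ be the probability that it reaches $(0,0)$ without its second coordinate exceeding $\ell$. This is the unique solution of \eqref{e:up} on $0\le m\le\ell$ with $p(0,0)=1$ and $p(r,\ell+1)=0$. In particular $p_k^\uparrow=p_{k,k}$. For these arrays we put
\[D=\kappa_m+2r=Z+W,\qquad P=Z/D,\qquad \omega_m=\kappa_m/(2r).\]

\begin{lemma}\label{l:mono}
Let $p=p_{k,\ell}$.
\begin{enumerate}
\item $W$ is nonincreasing in $m$, and $z\ge1$ is nondecreasing in both $r$ and $m$. Consequently $T\ge2r$, and $T$ is nondecreasing in $m$.
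\item For the arrays $p_{k,k}$, the ratio $z(r,m)$ is nonincreasing in $k$.
\item If $\ell\le k/2$, then $P$ is nonincreasing in $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=z-1$ and $\xi=\kappa_m\eta=2r-W$. The boundary values are $\xi(r,0)=\xi(0,m)=0$ and $\xi(r,\ell)=2r$. All inductions below are on $2r+m$. Their boundary cases are immediate, so we take $r\ge1$ and $1\le m<\ell$.

We first show that $\xi(r,m)\ge\xi(r,m-1)$. By \eqref{e:T} this is equivalent to $\eta(r,m)\le\eta(r-1,m+1)$. Suppose that both fail. If $m\ge2$, the induction hypothesis and $\kappa_m^2\ge\kappa_{m-1}\kappa_{m+1}$ give
\[\xi(r,m)>\kappa_m\eta(r-1,m+1)\ge\frac{\kappa_m^2}{\kappa_{m+1}}\eta(r-1,m)\ge\kappa_{m-1}\eta(r,m-1)=\xi(r,m-1),\]
a contradiction. If $m=1$, the first inequality already gives $\xi(r,1)>0=\xi(r,0)$.

Next let $\tilde\eta(r,m)$ be either $\eta(r-1,m)$ or, when $\ell=k$, the value of $\eta(r,m)$ for $p_{k+1,k+1}$. We claim that $\tilde\eta\le\eta$. In the first case this is clear for $r=1$. Otherwise write \eqref{e:T} as
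\[\frac{1+\eta(r,m)}{1+\eta(r-1,m+1)}=\frac{1-A}{1-B},\qquad A=\omega_m\eta(r,m)\ge B=\omega_{m-1}\eta(r,m-1),\]
with $B=0$ if $m=1$. The array $\tilde\eta$ satisfies the same equation with $\omega_j$ replaced by $\lambda_j\omega_j$, where $\lambda_m\ge\lambda_{m-1}\ge1$. Suppose that $\tilde\eta(r,m)>\eta(r,m)$. By induction the left side for $\tilde\eta$ is larger than that for $\eta$. The right side is at most $(1-\lambda_mA)/(1-\lambda_mB)\le(1-A)/(1-B)$, all four terms being positive. This contradiction proves the claim, and with it (2).

For the rest of (1), note that $\eta(r,m)\le\eta(r-1,m+1)\le\eta(r,m+1)$ and
\begin{equation}\label{e:Tm}
T(r,0)=2r\,z(r-1,1),\qquad \frac{T(r,m)}{T(r,m-1)}=\frac{z(r,m)}{z(r-1,m)}.
\end{equation}
Finally, \eqref{e:T} can also be written as
\[\frac{P(r,m)}{1-P(r,m)}=\frac{\kappa_m}{\kappa_{m+1}}\cdot\frac{2r+\kappa_{m+1}-2}{2r+\kappa_{m-1}}\cdot\frac{P(r-1,m+1)}{1-P(r,m-1)}.\]
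The middle factor is nonincreasing in $r$ when $m\le k/2$. Since $P(0,m)=P(r,\ell)=1$ and $P(r,0)=0$, part (3) follows by induction.
\end{proof}

We apply this to involutions without fixed points. For even $k$, put $g_k(0)=0$ and
\[g_k(r)=\left(\frac{2r\,p_k^\downarrow(r-1,0)}{p_k^\downarrow(r,0)}\right)^{1/2},\qquad
f_k(s)=\begin{cases}\sqrt s&0\le s\le k^2/4,\\ s/k+k/4&s\ge k^2/4.\end{cases}\]
The function $f_k$ is increasing and concave, $f_k^2$ is convex, and $f_k(n)=t$. Also
\begin{equation}\label{e:f}
f_k(s)=\frac sk+\frac k4-\frac{(k/2-\sqrt s)_+^2}{k}=\sqrt s+\frac{(\sqrt s-k/2)_+^2}{k}.
\end{equation}

\begin{proposition}\label{p:g}
The function $g_k$ is increasing, and $g_k(r)=f_k(2r)+O(1)$ uniformly in $r$ and even $k$.
\end{proposition}

\begin{proof}
Let $k=2l$. Let $b$ denote the counts for $\rho_{2l+2}$, and let $\kappa_m=m(2l+3-m)$. Recurrence \eqref{e:b} is invariant under $m\mapsto 2l+2-m$. Hence $b(n,m)-b(n,2l+2-m)$, divided by $n!/(2^rr!\,m!)$, equals $p_{2l+2,l}(r,m)$ for $m\le l+1$. At $m=0$ this difference is $\E_{O(2l+2)}[(1-\det U)S^n]$. By Weyl's integration formula, a Haar element of $O(2l+2)$ conditioned on determinant $-1$ has eigenvalues $\pm1$ together with those of a Haar element of $Sp(2l)$. Thus $p_k^\downarrow(r,0)=p_{2l+2,l}(r,0)$.

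We work with $p=p_{2l+2,l}$. By Lemma \ref{l:mono} and \eqref{e:Tm}, the quantity $g_k(r)^2/(2r)$ is at least $1$ and is nondecreasing. It therefore suffices to treat $2r\ge l^2$. Indeed, the result at $r=\lceil l^2/2\rceil$ then gives $g_k(r)=\sqrt{2r}\,(1+O(1/l))$ for all smaller $r$.

Put $\theta_m=\sqrt{T(r,m)}$. Lemma \ref{l:mono}(1),(3) and \eqref{e:Tm} give
\begin{equation}\label{e:flat}
l\le g_k(r)=\theta_0\le\dots\le\theta_l\le(1+1/r)^{l/2}\theta_0.
\end{equation}
Let $(v_0,\dots,v_l)$ be the positive unit vector with $v_{m-1}^2/v_m^2=Z(r,m)/W(r,m-1)$, and set $v_{-1}=v_{l+1}=0$. Then
\begin{equation}\label{e:eig}
(2r+\kappa_m)v_m=\theta_m\sqrt{\kappa_m}\,v_{m-1}+\theta_{m+1}\sqrt{\kappa_{m+1}}\,v_{m+1}.
\end{equation}
Let $J$ be the symmetric tridiagonal matrix on $\{0,\dots,l\}$ with zero diagonal and $J_{m-1,m}=\sqrt{\kappa_m}$. It has the positive eigenvector $(l+1-m)\binom{2l+2}{m}^{1/2}$ with eigenvalue $2l$. Pairing \eqref{e:eig} with this vector gives $2l\theta_0\le2r+\kappa_l$, that is, $\theta_0\le f_k(2r)+3/2$. By \eqref{e:flat} it follows that $\theta_l=\theta_0+O(1)$.

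For the lower bound we have both $\langle v,Jv\rangle\le2l$ and
\[\langle v,Jv\rangle\le\sum_m2\sqrt{\kappa_{m+1}}\,v_m^2\le l+\frac1l\sum_m\kappa_{m+1}v_m^2.\]
Use these with weights $\theta_l-l$ and $l$. Pairing \eqref{e:eig} with $v$ gives
\[2r+\sum_m\kappa_mv_m^2\le\theta_l\langle v,Jv\rangle\le2l\theta_l-l^2+\sum_m\kappa_{m+1}v_m^2.\]
Since $\kappa_{m+1}-\kappa_m\le2l+2$, we get $\theta_l\ge f_k(2r)-2$.
\end{proof}

\section{Involutions avoiding large decreasing patterns}

Draw the two-cycles of an involution as arcs. A decreasing subsequence consists of left endpoints of nested arcs, then at most one fixed point, then right endpoints of nested arcs. The fixed point, if present, lies under all these arcs. Hence some longest decreasing subsequence consists of both endpoints of a family of nested arcs, with possibly one fixed point under them.

Generate the involution from $r$ pairs of points and $m$ single points, all independent and uniform in $[0,1]$. Let $\mathcal A$ be the event that no $l+1$ arcs are nested, and let $G$ be the measure of the set of points that do not lie under $l$ nested arcs. Then
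\begin{equation}\label{e:geo}
p^\downarrow_{2l+1}(r,m)=p^\downarrow_{2l}(r,0),\qquad p^\downarrow_{2l}(r,m)=\E[G^m;\mathcal A],\qquad \lim_{m\to\infty}p^\downarrow_{2l}(r,m)=p^\downarrow_{2l-2}(r,0).
\end{equation}
The first identity reduces odd $k$ to Proposition \ref{p:g}.

Until the proof of Theorem \ref{t:dec}, let $k$ be even, $p=p_k^\downarrow$ and $\kappa_m=m(m+k-1)$. Put $X=mz$ and $Y=W/(m+1)$. Recurrence \eqref{e:down} reads
\begin{equation}\label{e:XY}
Z-W=(m+k-1)X-(m+1)Y=\kappa_m-2r .
\end{equation}
By \eqref{e:geo}, $p$ is nonincreasing and log-convex in $m$, so $z\ge1$ is nonincreasing in $m$. Since $W=2r+\kappa_m(z-1)$, we get from \eqref{e:T}, for $m\ge2$,
\begin{equation}\label{e:sand}
2r\le W(r,m)\le\frac{\kappa_m}{\kappa_{m-1}}W(r,m-1),\qquad T(r,m+1)\le zW\le\frac{\kappa_m}{\kappa_{m-1}}T(r,m).
\end{equation}
Here $\kappa_m/\kappa_{m-1}=1+O(1/m)$. The same formula for $W$ and \eqref{e:x} give, for $m\ge1$,
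\begin{equation}\label{e:small}
x_m^2\le\frac{m(m+1)}{\min(2r,\kappa_m)}.
\end{equation}
Finally, \eqref{e:down} at $(r-1,m)$ says that
\begin{equation}\label{e:Trec}
(Z-W+2)\,T(r,m)=Z\,T(r,m-1)-W\,T(r-1,m+1).
\end{equation}
Depending on the sign of $\kappa_m-2r$, this is an approximate averaging identity that carries $T$ to $m=0$ or to $m=\infty$. At both ends Proposition \ref{p:g} applies.

\begin{lemma}\label{l:in}
If $r\ge1$, $m\ge2$ and $\kappa_m<2r$, then $\sqrt{zW}=f_k(2r)(1+O(1/m))$.
\end{lemma}

\begin{proof}
At a site $(r',j)$ with $r'\ge2$ and $\kappa_j\le2r'$ we have $Z\le W$. There \eqref{e:Trec} and \eqref{e:T} give
\[\Big(1+\frac2{W(r'-1,j)}\Big)T(r'-1,j+1)=\frac ZW\,T(r',j-1)+\Big(1-\frac ZW\Big)T(r',j).\]
Start from $T(r,m)$ or $T(r,m+1)$ and iterate. Each step raises the first coordinate by one and lowers the second, so the identity remains applicable. The factor on the left lies in $[1,1+1/r]$. After at most $m+1$ steps we have an average of the numbers $g_k(r')^2$ with $r\le r'\le r+m+1$. Since $m^2<2r$, Proposition \ref{p:g} and \eqref{e:sand} finish the proof.
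\end{proof}

\begin{lemma}\label{l:out}
Let $k\ge4$, $m\ge1$ and $\kappa_{m+1}\ge2r$. There is a real number $\bar r\in[0,r]$ with $\bar r\ge r-Y(r,m)$ such that
\begin{equation}\label{e:out}
\sqrt{T(r,m)}\ge f_{k-2}(2\bar r)-C,\qquad \sqrt{T(r+1,m)}\le e^{1/m}\big(f_{k-2}(2\bar r+2)+C\big).
\end{equation}
If also $2r\le n$, $k\le2\sqrt n$ and $m\ge k/5$, then $\bar r\le r-Y(r,m)+Cn/m$.
\end{lemma}

\begin{proof}
Run the following chain from $(r,m)$. From $(r',j-1)$ it moves to $(r'-1,j+1)$ with probability $\alpha=W(r',j)/Z(r',j)$, and otherwise to $(r',j)$. The condition $\kappa_j\ge2r'$ is preserved, so $\alpha\le1$. The second coordinate increases to infinity, and the first has a limit $R$. Put $\bar r=\E R$.

Write $\E_1$ for the mean after one step from $(r',j-1)$, and let $V(r,m)=1/T(r+1,m)$. For $r'\ge1$ we have
\begin{align}
\E_1T&=T(r',j-1)-2T(r',j)/Z(r',j)\le T(r',j-1),\label{e:m1}\\
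\E_1V&=V(r',j-1)\big(1+2/Z(r'+1,j)\big)\le(1+2/j^2)V(r',j-1),\label{e:m2}\\
\E_1Y&=Y(r',j-1)-\alpha\left(1+\frac k{j+1}+\frac{(k-2)Y(r'-1,j+1)+2r'-2}{\kappa_{j+1}}\right).\label{e:m3}
\end{align}
The first identity is \eqref{e:Trec}. The second is \eqref{e:down} at $(r'+1,j)$, divided by $(2r'+2)\kappa_jp(r',j-1)$. The third follows on substituting
\begin{align*}
Y(r',j-1)&=\alpha(j+k-1)\Big(1+\frac{(j+2)Y(r'-1,j+1)-2r'+2}{\kappa_{j+1}}\Big),\\
(1-\alpha)Y(r',j)&=\alpha\,\frac{\kappa_j-2r'}{j+1},
\end{align*}
both of which come from \eqref{e:T} and \eqref{e:XY}. Once $r'=0$, the functions $T$, $V$ and $Y$ stay constant.

By \eqref{e:geo}, these three functions are bounded along the chain and converge to $g_{k-2}(R)^2$, $g_{k-2}(R+1)^{-2}$ and $0$. Hence \eqref{e:m1} and \eqref{e:m2} give
\[T(r,m)\ge\E\, g_{k-2}(R)^2,\qquad \sqrt{T(r+1,m)}\le e^{1/m}\big(\E\, g_{k-2}(R+1)^{-2}\big)^{-1/2}\le e^{1/m}\,\E\, g_{k-2}(R+1).\]
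Proposition \ref{p:g}, the convexity of $f_{k-2}^2$ and the concavity of $f_{k-2}$ now give \eqref{e:out}. The expected sum of the values of $\alpha$ along the chain is $r-\bar r$, so \eqref{e:m3} gives $Y(r,m)\ge r-\bar r$.

Under the additional hypotheses, consider any site $(r',j)$ with $r'\le r$, $j>m$ and $\kappa_j\ge2r'$. There \eqref{e:out} and \eqref{e:sand} give $zW\le C(n/k)^2$. Since $\kappa_j\asymp j^2$ and $W^2\le ZW=\kappa_jzW$, we get $Y\le Cn/k$ and $\alpha\le\min(1,Cn/(kj))$. Each $j$ is used at most once by the chain, so \eqref{e:m3} gives
\[Y(r,m)-(r-\bar r)\le C\sum_{j>m}\frac n{j^2}\le\frac{Cn}m.\qedhere\]
\end{proof}

Now fix $n$, and evaluate all quantities at $(r,m)$ with $2r=n-m+1$. Put $\theta=\sqrt{XY}$, so that $X=\theta x_m$ and $Y=\theta/x_m$.

\begin{proposition}\label{p:even}
Let $k$ be even and $2\le m\le n-1$. Then $\theta\le Cn/K$, and hence $x_m\ge cmK/n$. For any fixed $A$ and $m\le An/K$,
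\begin{align*}
\theta&=t(x_m)\big(1+O_A(1/m)\big)&&\text{if }k\le2\sqrt n,\\
\log x_m&=\log(m/\sqrt n)+O_A(1/m)&&\text{if }k>2\sqrt n.
\end{align*}
\end{proposition}

\begin{proof}
For $k=2$ the ballot numbers give $p(r,m)=2^r(m+1)!/(r+m+1)!$, so $X+Y=n+1$ and $\theta\le n$. For $k\ge4$ the bound on $\theta$ follows from Lemma \ref{l:in}, \eqref{e:out} and \eqref{e:sand}. The bound on $x_m$ follows since $X\ge m$.

If $k>2\sqrt n$, the same estimates and \eqref{e:f} give $zW\le n(1+O(1/m))$. Together with $z\ge1$ and $W\ge n-m+1$, this proves the claim.

Let $k\le2\sqrt n$. If $\kappa_m<2r$, then $x_m\le1$ by \eqref{e:small}, and Lemma \ref{l:in} gives the claim. Otherwise $m(m+k)>n$, so $m\ge k/5$, and $Y\le Cn/k$ as in the preceding proof. We show that
\begin{equation}\label{e:key}
(k-2)\theta+X+Y=n+k^2/4+O(n/m).
\end{equation}
We have seen this for $k=2$, so let $k\ge4$. By \eqref{e:T} and \eqref{e:sand},
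\[z(r-1,m)\ge z(r-1,m+1)\ge\frac{\kappa_{m-1}}{\kappa_m}z(r,m).\]
With \eqref{e:XY} this gives $Y(r-1,m)\ge Y-C(1+Y/m)$. By \eqref{e:sand} we also have $Y(r,m+1)\le Y+CY/m$. Apply the upper bound of Lemma \ref{l:out} at $(r-1,m)$ and the lower bound at $(r,m+1)$, and insert them in \eqref{e:sand}. All the arguments $s$ of $f_{k-2}$ satisfy $s\ge n-O(n/k)$, so $f_{k-2}(s)=s/(k-2)+(k-2)/4+O(1)$ by \eqref{e:f}. The result is
\[(k-2)\theta=2r-2Y+k^2/4+O(n/m).\]
Moreover, \eqref{e:XY} gives
\[X-Y-m=-\frac{2r+(k-2)Y}{m+k-1}=O(n/m).\]
These two estimates prove \eqref{e:key}. If $x_m\ge1$, then \eqref{e:key} is the claim. If $x_m<1$, the last display shows that $0\le X+Y-2\theta\le Y-X=O(n/m)$, and the claim follows again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dec}]
We apply Lemma \ref{l:normal} with $\varepsilon=\sigma/\mu$. In bounding the distance we may assume that $\varepsilon$ is small. The estimates below show that $n$ is then large. The definitions give $\mu\le(1-c)n$, so the window $|m-\mu|\le c\mu$ lies within the support.

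If $k$ is odd, then \eqref{e:geo} gives $x_m=\sqrt{m(m+1)}/g_{k-1}(r)$, which is increasing in $m$. Here $\mu\asymp\sigma^2\asymp n/K$. For $|m-\mu|\le c\mu$, Proposition \ref{p:g} and \eqref{e:f} give
\[x_m=\big(1+O(1/\mu)\big)\cdot\begin{cases}(k-1)m/(kt-m)&k\le2\sqrt n,\\ m/\sqrt n&k>2\sqrt n.\end{cases}\]
The function on the right is the inverse of $\mu(x)$, and Taylor expansion verifies the hypotheses of Lemma \ref{l:normal}. If $k>2\sqrt n$ is even, they follow in the same way from Proposition \ref{p:even}, with \eqref{e:small} for $m=1$. In both cases $\varepsilon\asymp(K/n)^{1/2}=O(K^{-1/2})$.

Now let $k\le2\sqrt n$ be even. Put
\[\Gamma(m,x)=t(x)\big((m+k)x-m/x\big)+n-m(m+k)=F-Bm-m^2,\]
where $B=k-t(x)(x-1/x)$ and $F=n+kxt(x)$. Thus $\Gamma(m,x)\le0$ exactly when $m\ge\mu(x)$. We claim that for $x$ bounded above and $m$ larger than a constant,
\begin{equation}\label{e:comp}
m\ge\mu(x)\ \Longrightarrow\ x_m\ge xe^{-C/m},\qquad m\le\mu(x)\ \Longrightarrow\ x_m\le xe^{C/m}.
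\end{equation}
For $m>An/k$ with $A$ large, this follows from $x_m\ge cmk/n$ and $\mu(x)=O(n/k)$. For smaller $m$, Proposition \ref{p:even} and \eqref{e:XY} show that $\Gamma(m,x_m)$ vanishes once the two terms $(m+k)x$ and $m/x$ are multiplied by factors $1+O(1/m)$. Both $xt(x)$ and $x/t(x)$ are increasing, and for bounded $x$ the derivatives of their logarithms in $\log x$ are bounded below by a positive constant. This gives \eqref{e:comp}.

We next estimate $M(y)=\mu(e^y)$. Let $Q(x)=\sqrt{B^2+4F}=2\mu(x)+B$. For $x$ in a compact subset of $(0,\infty)$,
\[F\asymp n,\qquad Q\asymp\sqrt n+t|x-1|=O(t),\qquad ck\le F/Q\le\mu(x)\le Q.\]
Set $\delta=Q(q)/t=O(1)$. On the interval $|y-\log q|\le c\delta$ we have $Q\asymp t\delta$. Implicit differentiation gives $M'=\Gamma_y/Q\asymp t(M+k)/Q\asymp M/\delta$. Hence on this interval
\[M\asymp\mu,\qquad M'\asymp\sigma^2\asymp\mu/\delta=O(t),\qquad \varepsilon\asymp\frac1{\sigma\delta},\qquad \varepsilon^2\asymp\frac t{\mu Q}=O(1/k).\]
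The function $t(x)$ has a Lipschitz derivative. Differentiating again gives, almost everywhere,
\[QM''=\Gamma_{yy}+2\Gamma_{my}M'-2(M')^2=O(t\sigma^2),\]
so $M''=O(\sigma^2/\delta)$. With $u=(m-\mu)/\sigma$, it follows from \eqref{e:comp} that $H(m)=u+O(\varepsilon(1+u^2))$ for $|u|\le c/\varepsilon$. It also follows that $H(m)\operatorname{sgn}u\ge1$ when $|u|\ge c/\varepsilon$ and $m\ge C_1/\delta$, for a large constant $C_1$.

It remains to show that $H(m)\le-1$ for $m<C_1/\delta$. Such $m$ are $O(\varepsilon\sqrt{n/k})$, so $\kappa_m<2r$, and \eqref{e:small} gives
\[x_m^{-2}\ge1+\frac{k-2}{m+1}\ge1+c(k-2)\delta.\]
Since $|\log q|+1/\sigma=O(\delta)$ and $\delta=O(1)$, this suffices when $k$ exceeds some constant $k_0$. Let $k\le k_0$. If $q\le1$, then $B\ge0$ and $\mu Q\le2F$, so $\varepsilon$ is not small. If $q>1$, then $Q^2\ge\mu Q\asymp n/\varepsilon^2$ forces $\delta\asymp\log q$. Then $H(m)\le-\sigma\log q\le-c/\varepsilon$, as required.
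\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fixed}]
Constants may now depend on $k$. Since $-I\in Sp(k)$, we have $a(n,m)=2\,\E[h_mS_+^n]$ for $m\equiv n\pmod 2$. Let $\phi\in[0,\pi]$ be the largest eigenangle of $U$. The ratio $h_m(U)/h_m(I)$ is an average of cosines of angles of size at most $m\phi$, so
\[0\le1-h_m(U)/h_m(I)\le m^2\phi^2/2\le Cm^2(k-S).\]
The function $S$ has a unique and nondegenerate maximum at $I$. Laplace's method therefore gives $\E[(k-S)S_+^n]=O(1/n)\,\E S_+^n$. Thus $a(n,m)$ is proportional to $\binom{m+k-1}{m}(1-O(m^2/n))$. The distribution in (1) has second moment $O((1-q_n)^{-2})$, which proves (1).

For (2), first take $q_n=1$. By \cite[Theorem 1]{mrs}, $\sqrt{k/n}\,\fp(\Pi_n)$ converges in distribution to some law $\nu$ on $[0,\infty)$. Let $A_n=|\iv_n(\tau_k)|=|\iv_n(\rho_k)|$. Summing \eqref{e:b} over $m$ shows that $A_n/A_{n-1}\to k$. For $\varphi\in C_c^\infty(\mathbb R)$, multiply \eqref{e:a} by $\varphi(m\sqrt{k/n})/(nA_n)$, sum over $m$, and let $n\to\infty$. This gives
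\[\int\big(2y\varphi'(y)+(2k-y^2)\varphi(y)\big)\,\nu(dy)=0.\]
So on $(0,\infty)$ the measure $\nu$ is a multiple of $y^{k-1}e^{-y^2/4}\,dy$. Taking $\varphi(0)\ne0$ then excludes an atom at $0$.

Now apply \eqref{e:comp} with $x=e^{A/\sqrt n}$. For every $A$, it gives $x_m\ge e^{(A-C)/\sqrt n}$ for $m\ge C_A\sqrt n$ and large $n$. Thus every exponential moment of $\fp(\Pi_n)/\sqrt n$ is bounded in the uniform case. We may therefore pass to the limit after tilting by $q_n^{\fp}$, which proves (2).
\end{proof}

\section{Involutions avoiding large increasing patterns}

In this section $p=p_k^\uparrow$, $\kappa_m=m(k+1-m)$, and $k$ is large. Put
\[L=(k+1)/2,\qquad d=m-L,\qquad r_0=\lceil L^2/2+k^{4/3}\rceil,\]
so that $\kappa_m=L^2-d^2$. For $0\le a\le1$ and $-1\le v\le1$ define
\[\Psi(a,v)=\frac{v\sqrt{1-a^2(1-v^2)}}{1+a(1-v^2)}.\]
This function is odd in $v$. It is Lipschitz, because the square root is at least $|v|$. We bound $P$ from above by a comparison argument, and then from below by reflection.

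\begin{lemma}\label{l:barrier}
If $r\ge r_0$ and $0\le m\le k$, then $2P(r,m)-1\le\Psi(L^2/(2r),d/L)+Ck^{-2/3}$. If $r\le r_0$, then
\begin{equation}\label{e:weak}
Z(r,m)\le L^2-\min(d,0)^2+Ck^{4/3}.
\end{equation}
\end{lemma}

\begin{proof}
The second statement follows from the first at $r=r_0$, since $Z$ is nondecreasing in $r$ and $\Psi(1,v)=v|v|/(2-v^2)$. So let $r\ge r_0$. Put $\lambda=(2r+L^2)/(2L)$, and for real $m\in[0,k+1]$ define
\[s=\sqrt{d^2+4\lambda(\lambda-L)},\qquad Z_0(m)=\frac{D+ds}2,\qquad W_0(m)=\frac{D-ds}2.\]
Direct computation gives $ds/D=\Psi(L^2/(2r),d/L)$ and
\[Z_0W_0=\lambda^2\kappa_m,\qquad Z_0'=\frac{(s-d)^2}{2s},\qquad W_0'=-\frac{(s+d)^2}{2s},\qquad W_0''=O(1).\]
Also $Z_0(0)=W_0(k+1)=0$, $2r\le D\le4r$ and $k^{2/3}\le s\le4r/L$.

Let $\epsilon=C_1k^{-2/3}$ with $C_1$ large, and set $\bar Z=(1+\epsilon)Z_0$ and $\bar W=D-\bar Z$. Since $W_0(k)=O(r/L)$ and $Z_0(k)\ge r$, we have $\bar W(k)\le0$. We claim that
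\[\bar T(m+1):=\frac{\bar Z(m+1)\bar W(m)}{\kappa_{m+1}}=(1+\epsilon)\lambda^2\,\frac{W_0(m)-\epsilon Z_0(m)}{W_0(m+1)}\]
is nonincreasing on $0\le m\le k-1$. Its derivative has the sign of
\[\big[W_0'(m)W_0(m+1)-W_0(m)W_0'(m+1)\big]-\epsilon\big[Z_0'(m)W_0(m+1)+Z_0(m)|W_0'(m+1)|\big].\]
The first bracket is $O(r+s^2)=O(rsk^{-2/3})$. The second is at least $crs$, by its first term if $d\le-1$ and by its second term if $d>-1$. This proves the claim.

Suppose that $Z(r,m)>\bar Z(m)$ for some $m$, and let $[i,j]$ be a maximal interval of integers on which this holds. The boundary values give $i\ge1$ and $j\le k-1$. We have $Z+W=\bar Z+\bar W$ and $T(r,m)=Z(r,m)W(r,m-1)/\kappa_m$. Therefore
\[T(r,i)>\bar T(i)\ge\bar T(j+1)>T(r,j+1),\]
contradicting Lemma \ref{l:mono}(1). Hence $Z\le\bar Z$.
\end{proof}

\begin{proposition}\label{p:inc}
Fix $\delta>0$ and let $\delta k\le m\le(1-\delta)k$.
\begin{enumerate}
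\item If $k\le2\sqrt n$ and $|2r-n|\le k$, then $2P(r,m)-1=\Psi\big(\frac{k^2}{4n},\frac{2m}k-1\big)+O_\delta(k^{-2/3})$.
\item If $\delta k^2\le2r\le L^2+k$ and $m\ge L$, then $Z(r,m)\ge2r-O_\delta(k^{4/3})$.
\end{enumerate}
\end{proposition}

\begin{proof}
The upper bound in (1) follows from Lemma \ref{l:barrier}, applied with $\max(r,r_0)$, and the Lipschitz property of $\Psi$. This argument only needs $2r=n+O(k)$ and $k\le2\sqrt n+1$.

For the lower bounds, first let $k$ be even. Consider the matrix with the two rows $(b(N,j))_j$ and $(b(N,k-j))_j$, where $j$ runs over $0\le j\le k$ with $j\equiv N\pmod2$. Its $2\times2$ minors are nonnegative when $N=0$. By \eqref{e:b} and its symmetry, increasing $N$ by one multiplies it on the right by a nonnegative bidiagonal matrix. By the Cauchy--Binet formula the minors stay nonnegative. For $N=2r+m-1$ we have
\[\frac{P(r,m)}{1-P(r,m)}=\frac{(k-m+1)\,b(N,m-1)}{(m+1)\,b(N,m+1)}.\]
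The minor in columns $m\pm1$ therefore gives
\[P(r,m)+P(r+m-k/2,\,k-m)\ge1.\]
Both sites have the same value of $D$. The upper bound at the second site gives (1), and \eqref{e:weak} at that site gives (2).

If $k$ is odd, Lemma \ref{l:mono}(2) shows that $Z$ and $P$ are at least $1-O_\delta(1/k)$ times their values for $k+1$, to which the same argument applies.
\end{proof}

We record one consequence of Lemma \ref{l:mono}(1): for fixed $r$, the right side of \eqref{e:x} is increasing in $m$. So estimates of it near $m=\mu$ that hold for all $r$ with $|2r-n|\le k$ also imply the tail hypothesis of Lemma \ref{l:normal}.

\begin{proof}[Proof of Theorem \ref{t:inc}(1)]
We may assume that $K$ is large. First let $k\le2\sqrt n$. Put $a=k^2/(4n)$, $v=2m/k-1$, $s=\sqrt{1-a^2(1-v^2)}$ and $w(v)=1+a(1-v^2)-vs$. For $v$ in a compact subset of $(-1,1)$, Proposition \ref{p:inc} gives
\[x_m=\Big(\frac{m+1}{k+1-m}\cdot\frac P{1-P}\Big)^{1/2}=x(v)\big(1+O(k^{-2/3})\big),\]
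where
\[x(v)=\Big(\frac{1+v}{1-v}\cdot\frac{1+\Psi(a,v)}{1-\Psi(a,v)}\Big)^{1/2}=\frac{(1+a)(1+v)}{w(v)}.\]
We have $w'=-(s+av)^2/s$. Hence $(\log x)'\ge1/2$, and $(\log x)'$ is bounded and Lipschitz on compact subsets of $(-1,1)$, uniformly in $a$. Also $x(v)$ tends to $0$ and $\infty$ at the endpoints, uniformly in $a$.

The number $x=x(v)$ solves
\[(1+a)\big((1-v)x+(1+v)/x\big)=2+2a(1-v^2).\]
It is the larger root in $x$ when $v>0$ and the smaller when $v<0$. Since $x(\cdot)$ is increasing, $v$ is the root nearest to $0$ when this equation is solved for $v$. Solving it gives $m=\mu(x)$. Thus $\sigma^2=q\mu'(q)\asymp k$, and Lemma \ref{l:normal} applies with $\varepsilon=k^{-1/6}$.

Now let $k>2\sqrt n$, so that $r\le r_0$. By \eqref{e:weak} and monotonicity in $m$, we have $1\le z\le1+Ck^{-2/3}$ for $m\le L+k^{2/3}+1$. Also $2r\ge W=T(r,m+1)/z(r,m+1)\ge2r/z(r,m+1)$. Therefore
\[\frac{m(m+1)}{n-m+1}\le x_m^2\le(1+Ck^{-2/3})\frac{m(m+1)}{n-m+1}.\]
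The first inequality holds for all $m$, and the second for $m\le L+k^{2/3}$. So whenever $q\sqrt n\le k/2$, Lemma \ref{l:normal} applies with $\mu=\sigma^2=q\sqrt n$ and $\varepsilon=n^{-1/12}$. This includes the case $q\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inc}(2)]
By the last paragraph we may assume that $2\sqrt n<k<2q\sqrt n$. Let $\Delta_j=p(r,j-1)-p(r,j)\ge0$. Recurrence \eqref{e:up} says that
\begin{equation}\label{e:Delta}
\Delta_{j+1}=\omega_j\Delta_j+\big(p(r-1,j+1)-p(r,j+1)\big),
\end{equation}
and the last term is nonnegative since $T\ge2r$. The sequence $\omega_j$ decreases for $j\ge L$. If $L\le m<m+J\le k$ and $\omega=\omega_{m+J}$, it follows that
\begin{equation}\label{e:J}
z(r,m)-1=\frac{\Delta_m}{\sum_{j>m}\Delta_j}\le\frac1{\omega+\omega^2+\dots+\omega^J}\le\Big(\frac1\omega-1\Big)_++\frac1J.
\end{equation}

(a) Here $\mu=\min(q\sqrt n,\,k-\sqrt n/q)$, so $k/2\le\mu\le(1-c)k$. We claim that
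\begin{equation}\label{e:max}
Z(r,m)=\max(\kappa_m,2r)+o(k^{3/2})\qquad\text{for }m=\mu+O(\sqrt k),\quad |2r-n|\le k.
\end{equation}
If $m<L$, then $\kappa_m=L^2-O(k)$, and this follows from \eqref{e:weak} and $z\ge1$. Let $m\ge L$. The lower bound follows from $z\ge1$ and Proposition \ref{p:inc}(2). For the upper bound we use \eqref{e:J}, noting that $\omega_m\asymp1$ and $\omega_m-\omega=O(J(d+J)/k^2)$.
\begin{itemize}
\item If $q_*=1$, then $d=o(k)$. Let $J/\sqrt k$ tend to infinity so slowly that $\omega_m-\omega=o(k^{-1/2})$.
\item If $q_*>1$ and $\gamma=\infty$, then $\omega_m-1\asymp\gamma_nk^{-1/2}$. Take $J=\lfloor\sqrt{k\gamma_n}\rfloor$, so that $\omega\ge1$.
\item If $q_*>1$ and $\gamma=-\infty$, then $1-\omega_m\asymp|\gamma_n|k^{-1/2}$. Take $J=\lfloor\sqrt{k/|\gamma_n|}\rfloor$. Then $\omega_m-\omega=o(k^{-1/2})$ and $\omega^J\le e^{-c\sqrt{|\gamma_n|}}$. The first bound in \eqref{e:J} equals $(\omega^{-1}-1)/(1-\omega^J)=\omega_m^{-1}-1+o(k^{-1/2})$.
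\end{itemize}
This proves \eqref{e:max}. Since $W=D-Z$, we obtain
\[x_m=\max\Big(\frac m{\sqrt n},\frac{\sqrt n}{k-m}\Big)\big(1+o(n^{-1/4})\big).\]
The maximum equals $q$ at $m=\mu$. If $q_*>1$, the same term attains it throughout the window. If $q_*=1$, both terms have logarithmic derivative $(1+o(1))/\sqrt n$. In either case $H(m)=(m-\mu)/\sigma+o(1)$, and Lemma \ref{l:normal}(2) applies.

(b) The distribution of $\fp(\Pi_n)$ is obtained from the distribution with no forbidden pattern by multiplying by $p((n-m)/2,m)\le1$ and normalizing. The latter distribution is asymptotically $\cN_n(q\sqrt n,q\sqrt n)$, by the end of the proof of (1) with $k=n$. Put
\[m_+=q\sqrt n+\frac{q_*\gamma}{q_*-q_*^{-1}}\,n^{1/4},\qquad s^2=\frac{\sqrt n}{q_*-q_*^{-1}}.\]
It suffices to show that $p(r,m)=\Phi((m_+-m)/s)+o(1)$ when $m=m_++O(s)$ and $2r+m=n$.

Let $j_0=\lceil L\rceil$, and let $(\pi_j)_{j_0\le j\le k+1}$ be the probability vector with $\pi_{j+1}=\omega_j\pi_j$. It is log-concave, and $\log\omega_j=-(j-m_+)/s^2+o(1/s)$ for $j=m_++O(s)$. As in Lemma \ref{l:normal}, it satisfies a local limit theorem with mean $m_+$ and variance $s^2$. Also $\pi_{j_0}\le e^{-c'k}$ for some $c'>0$, because $\omega_j$ stays above a constant greater than $1$ for order $k$ steps after $j_0$. All of this holds uniformly for $2r=n+O(k^{5/4})$.

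Run the chain of Section \ref{s:rec} from $(r,m)$, and stop it if its second coordinate $M$ reaches $k+1$. It takes at most $n$ steps. Its first coordinate never increases, so $\sum_{j_0\le j\le M}\pi_j$ has nonpositive drift when $M\ge j_0$, and drift at most $\pi_{j_0}$ otherwise. Hence
\[1-p(r,m)\le\sum_{j\le m}\pi_j+n\pi_{j_0},\]
which is the required lower bound on $p(r,m)$.

For the upper bound fix a large $A$, and let $I=\{j:|j-m_+|\le As\}$. For each $j$, the differences $p(r'-1,j)-p(r',j)$ sum over $r'$ to at most $1$. So for some $r'\in[r-k^{5/4},r]$ their sum over $j\in I$ is $O_A(k^{-3/4})=o(1/s)$. Take $\Delta_j$, $\omega_j$ and $\pi_j$ at this $r'$. By \eqref{e:Delta} there is $\lambda\ge0$ with $\Delta_j=\lambda\pi_j+o(1/s)$ on $I$. Since $\sum_j\Delta_j\le1$, we have $\lambda\le1/\pi(I)+o(1)$. By Proposition \ref{p:inc}(2),
\[p(r',\max I)\le\prod_{m_+\le j\le\max I}\big(\omega_j+O(k^{-2/3})\big)=e^{-A^2/2}+o(1).\]
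Consequently
\[p(r,m)\le p(r',m)\le e^{-A^2/2}+\frac1{\pi(I)}\sum_{j>m}\pi_j+o(1).\]
Letting $A\to\infty$ completes the proof.
\end{proof}

\section*{Appendix}

Here we give the elementary passage from ratios to normal approximation. For the distribution of $\fp(\Pi_n)$, the function $H$ below equals $\sigma\log(x_m/q)$.

\begin{lemma}\label{l:normal}
Let $w$ be a probability distribution whose support is a set of consecutive points of $n+2\mathbb Z$. When $m\pm1$ lie in the support, put
\[H(m)=\frac\sigma2\log\frac{w(m-1)}{w(m+1)},\qquad u=\frac{m-\mu}\sigma.\]
Assume that $H(m)\operatorname{sgn}u\ge1$ whenever $H(m)$ is defined and $|u|\ge C_0$.
\begin{enumerate}
\item Let $\varepsilon\ge c_0/\sigma$. If $H$ is defined and $|H(m)-u|\le C_0\varepsilon(1+u^2)$ throughout $|u|\le c_0/\varepsilon$, then $\dtv(w,\cN_n(\mu,\sigma^2))\le C\varepsilon$, where $C$ depends only on $c_0$ and $C_0$.
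\item If, along a sequence, $\sigma\to\infty$ and $H(m)-u\to0$ uniformly for bounded $u$, then the distance tends to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu=\cN_n(\mu,\sigma^2)$, for which $H(m)=u$ exactly. Rescale $w$ and $\nu$ to equal $1$ at a lattice point nearest to $\mu$. In (1) we may assume that $\varepsilon$ is small. Summing the estimate for $H$ gives
\[w(m)=\nu(m)\exp\big(O(\varepsilon(1+|u|^3))\big)\qquad\text{for }|u|\le c/\varepsilon.\]
For small $c$ the exponent is at most $1+u^2/4$ in absolute value. So this range contributes $O(\varepsilon\sigma)$ to $\sum|w-\nu|$. Beyond it, both sequences start from $O(e^{-c'/\varepsilon^2})$ and are multiplied by at most $e^{-2/\sigma}$ at each step, which contributes $O(\varepsilon\sigma)$ as well. Since $\sum\nu\asymp\sigma$, normalizing gives (1). For (2), use the same argument with a fixed cutoff $|u|\le A$, and then let $A\to\infty$.
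\end{proof}

\end{document}
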